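\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Exact Range of Axion-photon Couplings\\[1ex]
in Multi-Higgs Invisible Axion Models}\\[3em]
{\large\bf Abstract}
\end{center}

We determine how large the axion-photon coupling can be in DFSZ-type models
with $n\ge3$ Higgs doublets, $k\ge1$ singlets and a renormalizable potential
that leaves no extra Goldstone boson. For arbitrary Yukawa couplings we prove
that the anomaly ratio obeys $8/3-6\Delta\le E/N\le 2/3+6\Delta$, where
$\Delta=2^{n-3}(2\cdot3^{k-1}+1)$. For family blind charges $6\Delta$ is
replaced by $2\Delta$. Models that saturate these bounds are constructed for
every $n$ and $k$. For one singlet and any $n$, we also find all possible
values of $E/N$ in the family blind models and in the models with domain wall
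number one. This fixes the strongest suppression of the coupling, as well as
the strongest enhancement, in both classes.

\newpage

\section{Introduction}

The Peccei-Quinn (PQ) symmetry \cite{PQ} explains why the strong interactions
conserve CP, and it predicts the axion \cite{axion}. Most searches for this
particle, including cavity haloscopes and solar helioscopes, rely on its
coupling $g_{a\gamma\gamma}$ to two photons \cite{review}. At a given axion
mass the coupling is fixed by the ratio $R=E/N$ of the electromagnetic and
color anomalies. To interpret a search, one has to know which values of $R$ a
class of models can produce.

For the Dine-Fischler-Srednicki-Zhitnitsky (DFSZ) class \cite{DFSZ} this
question was studied by Cheng, Geng and Ni \cite{CGN}. They coupled the
leptons to a third Higgs doublet and gave charge assignments with $R=2$ and
$R=-22/3$, which suppress and enhance the coupling, respectively. The charges
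are not free, however, because the scalar potential must break all unwanted
$U(1)$ symmetries. Di Luzio, Mescia and Nardi \cite{DMN} imposed this
condition and estimated a maximum $R=524/3$ for nine doublets, one for each
charged fermion. Diehl and Koutsangelas \cite{DK} found that this estimate can
be exceeded. They enumerated by computer the models with up to seven doublets,
and treated eight and nine doublets by extrapolation and by examples. Their
models have one singlet and only quartic phase-dependent terms, and every
doublet couples to fermions.

It is also known that clockwork chains \cite{clock} multiply the charges by 3
for each added singlet \cite{Farina} and by 2 for each added doublet
\cite{DMN,Darme}. These are particular constructions. To our knowledge, the
largest coupling allowed by a general scalar content has not been determined.

In this paper we find the exact extreme values of $R$ for any numbers of
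doublets and singlets, allowing all renormalizable scalar and Yukawa
interactions. They are given in Eqs.~(\ref{main}) and (\ref{blind}). For one
singlet we also obtain the two complete lists of values in Eqs.~(\ref{dw}) and
(\ref{farey}). All the derivations are analytic.

\section{The models}

We take the three generations of the standard model, $n\ge3$ doublets $\phi_a$
of hypercharge $1/2$ and PQ charges $x_a$, and $k\ge1$ complex singlets
$\chi_\alpha$ of PQ charges $s_\alpha$. Every phase-dependent term in a
renormalizable potential imposes a linear relation of one of three kinds:
\begin{equation}
\begin{array}{ll}
\mbox{doublet:} & x_a-x_b=0\quad\mbox{or}\quad (x_a-x_b)+(x_c-x_d)=0\,,\\
\mbox{mixed:} & x_a-x_b=\pm s_\alpha\quad\mbox{or}\quad
                x_a-x_b=\pm s_\alpha\pm s_\beta\,,\\
\mbox{singlet:} & \mbox{a sum of at most four terms $\pm s_\alpha$ vanishes.}
\end{array}
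\label{rel}
\end{equation}
Indices may be repeated. As in Refs.~\cite{DMN,DK,Darme}, we require that the
potential break the rephasing group $U(1)^{n+k}$ to $U(1)_Y\times U(1)_{PQ}$,
up to discrete factors, so that there is no extra Goldstone boson. The
relations then have rank $n+k-2$. They fix the charges up to a normalization
and a common shift of the $x_a$.

Conversely, any set of relations (\ref{rel}) of this rank comes from a stable
potential. Each relation says that two gauge invariant monomials $O_m$ and
$O'_m$, of degree at most two, have the same charge. For any positive $v_a$
and $f_\alpha$ we take
\begin{align}
V={}&\sum_a(\phi_a^\dagger\phi_a-v_a^2)^2
 +\sum_\alpha(|\chi_\alpha|^2-f_\alpha^2)^2\nonumber\\
&+\sum_{a<b}\left(\phi_a^\dagger\phi_a\,\phi_b^\dagger\phi_b
 -|\phi_a^\dagger\phi_b|^2\right)+\sum_m|O_m-\kappa_mO'_m|^2\,,
\label{V}
\end{align}
with $\kappa_m$ chosen so that $V=0$ at $\phi_a=(0,v_a)^T$,
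$\chi_\alpha=f_\alpha$. All terms are non-negative, so this is a global
minimum. The first three sums give masses to the radial and physical charged
modes. The last sum leaves massless only the phases that solve the relations,
namely the longitudinal $Z$ and the axion. It is therefore enough to specify a
model by its relations. In our examples the left-handed fermions are PQ
neutral and each right-handed fermion is assigned to one doublet, which allows
arbitrary mass matrices.

A color anomaly requires that the $x_a$ are not all equal. We normalize their
differences to be integers and define the width
\begin{equation}
W=\frac{x_{\max}-x_{\min}}{\gcd\{x_a-x_b\}}\,,
\end{equation}
which does not depend on the normalization. We will show that every model obeys
\begin{equation}
W\le\Delta\equiv 2^{n-3}(2T+1)\,,\qquad T\equiv3^{k-1}\,.
\label{W}
\end{equation}
Equality holds for the charges
\begin{equation}
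s_\alpha=3^{\alpha-1}\,,\qquad x_1=0\,,\quad x_2=1\,,\quad
x_a=2^{a-3}(2T+1)\quad(3\le a\le n)\,,
\label{ext}
\end{equation}
which are enforced by the $n+k-2$ operators
\begin{equation}
\chi_{\alpha+1}^*\chi_\alpha^3\,,\qquad \phi_2^\dagger\phi_1\chi_1\,,\qquad
\phi_3^\dagger\phi_2\chi_k^2\,,\qquad
(\phi_{a+1}^\dagger\phi_a)(\phi_1^\dagger\phi_a)\,,
\end{equation}
with $1\le\alpha<k$ and $3\le a<n$. This model joins a singlet chain
\cite{clock,Farina} to a doublet chain \cite{DMN,Darme} through one cubic and
one quartic link. The main task is to prove that no other potential does better.

\section{The bound on the PQ charges}

We express $W$ through a determinant. For doublets alone, such determinants
are bounded by powers of 2. This follows from an inequality of Schinzel
\cite{Schinzel}, and bounds of this kind appear in additive number theory
\cite{KL} and in the study of discrete Higgs symmetries \cite{IKV}. The
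singlets, and especially the mixed relations, need a further argument.

By conjugating singlets we make all $s_\alpha\ge0$. A neutral singlet can be
deleted from the relations, and two singlets of equal charge can be
identified. Either step gives a system of the same kind with the same $W$ and
smaller $k$. Since $\Delta$ increases with $k$, we may assume that the
$s_\alpha$ are positive and distinct. (If no singlet is left, we are in the
case $i=0$ below.)

Consider all relations (\ref{rel}) that the charges satisfy, whether or not
they occur in the potential, and regard them as row vectors. We choose a basis
among them in the following order.
\begin{enumerate}
\item A maximal independent set of doublet rows. Their number is $n-2-i$ with
$i\ge0$, since both $x_a$ and the constant vector solve them.
\item All chain rows, $s_\beta=3s_\alpha$. They divide the singlets into $p$
chains, possibly of length one, and their number is $k-p$. We call the largest
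charges of the chains $t_1>\dots>t_p$.
\item Further singlet rows, until all singlet relations are spanned. Their
number is $p-j$ with $j\ge1$, since $s_\alpha$ solves them.
\item Mixed rows that complete the basis. Their number is $i+j$.
\end{enumerate}
Let $K$ be the matrix of these rows, with the column of one doublet of
smallest charge removed. By Cramer's rule, the minors obtained by removing one
more doublet column $a$ are proportional, up to signs, to $x_a-x_{\min}$. Let
$d$ be their greatest common divisor. Then
\begin{equation}
W=|\det K_0|/d\,,
\end{equation}
where $K_0$ is $K$ without the column of one doublet of largest charge.

We now reduce $K_0$. First we write each singlet charge as $3^{-m}t$, where
$t$ is the top of its chain. This amounts to adding multiples of the lower
columns of each chain to its top column. The chain rows then vanish on the top
columns and form a triangular block, with diagonal entries $\pm3$, on the
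lower ones. They can be removed at the price of a factor $3^{k-p}$.

Next we regard the doublets as vertices, and a difference $x_a-x_b$ as an
edge. The two doublets whose columns were removed count as a single ground
vertex. Each doublet row is a sum of at most two edges, so by linearity the
determinant is a sum of at most $2^{n-2-i}$ terms in which every doublet row
is one edge. Such a row either vanishes, or can be eliminated by merging its
two endpoints, which changes the determinant at most by a sign. In particular,
a square matrix made only of edges has determinant $0$ or $\pm1$. If $i=0$,
the doublet rows alone fix the $x_a$, and this expansion applied to them gives
\begin{equation}
W\le2^{n-2}\qquad(i=0)\,,
\label{i0}
\end{equation}
which implies Eq.~(\ref{W}). From now on $i\ge1$. We have
\begin{equation}
|\det K_0|\le 3^{k-p}\,2^{n-2-i}\max|\det K_1|\,,
\label{red}
\end{equation}
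where each $K_1$ has $i+j$ mixed rows and $p-j$ singlet rows. Its columns
belong to the $i$ remaining vertices other than the ground, and to the $p$
chain tops.

Let $w$ be the squared length of the singlet part of a mixed row of $K_1$.
Different members of one chain enter with different weights
$1,\frac13,\frac19,\dots$. Hence $w\le4$ for $2s_\alpha$, $w\le2$ for two
different singlets, and $w\le1$ for a single singlet.

Let $\ell$ be the squared length of a singlet row of $K_1$. The row involves
at least two chains, since otherwise it would follow from the chain rows. As
the charges are positive and distinct, the absolute values of its original
coefficients have one of four patterns:
\begin{equation}
\begin{array}{c|cccc}
\mbox{pattern}&(2,1)&(1,1,1)&(2,1,1)&(1,1,1,1)\\ \hline
\ell\le&5&3&58/9&4
\end{array}
\label{ell}
\end{equation}
The value $58/9=(7/3)^2+1$ arises when two of the singlets are neighbors in a
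chain. In every case $\ell<9$.

We restore the ground column of $K_1$, so that the $i+1$ doublet columns sum
to zero, and multiply the singlet columns by $\sqrt z$ with $z>0$. By the
Cauchy-Binet formula, the Gram determinant of the rows is
$(i+1)z^p(\det K_1)^2$. By Hadamard's inequality it is at most the product of
the squared row lengths. With $\rho\equiv|\det K_0|/(2^{n-2}3^k)$,
Eq.~(\ref{red}) becomes
\begin{equation}
\rho^2\le\frac{1}{(i+1)\,4^i\,(9z)^j}
\prod_{\rm mixed}(2+zw)\prod_{\rm singlet}\frac{\ell}{9}\,.
\label{had}
\end{equation}
Since $W=2^{n-2}T\cdot3\rho/d$, Eq.~(\ref{W}) holds whenever $\rho\le d/3$.
There are three cases.

\medskip
(1) {\it The case $d\ge2$.} Taking $z=1/2$ and $w\le4$, we find
$\rho^2\le(8/9)^j/(i+1)\le4/9$, as required.

\medskip
In the other two cases $d=1$. The $k$ singlet columns of $K$ are then
independent modulo 2, for otherwise all the minors defining $d$ would be even.
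This has two consequences. First, only $k+i$ rows contain singlets, so
{\it at most $i$ mixed rows have a singlet part $\pm2s_\alpha$}. Second, the
sum of the singlet columns is not zero modulo 2, so {\it there is an odd row}.
By this we mean a mixed row with a single singlet, or a singlet row of pattern
$(2,1)$ or $(1,1,1)$.

\medskip
(2) {\it The case $d=1$, $j\ge2$.} The product over mixed rows is at most
$(2+4z)^i(2+2z)^j$. For $i\ge3$ we take $z=1/2$ and get
$\rho^2\le(2/3)^j/(i+1)\le1/9$. For $i=1,2$ we take $z=1$. The odd row gives
an extra factor of at most $3/4$ if it is mixed, and at most $5/9$ otherwise.
Thus
\begin{equation}
\rho^2\le\frac34\,\frac{(3/2)^i}{i+1}\left(\frac49\right)^j
\le\frac34\cdot\frac34\cdot\frac{16}{81}=\frac19\,.
\end{equation}

\medskip
(3) {\it The case $d=1$, $j=1$.} There are now $k-1$ rows that contain only
singlets. We normalize the $s_\alpha$ to be the absolute values of their
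maximal minors, so that they are integers. Eliminating the chains and using
the Cauchy-Binet formula and Hadamard's inequality as before, we get
\begin{equation}
|t|^2\equiv t_1^2+\dots+t_p^2\le T^2\prod_{\rm singlet}\frac\ell9\,,
\label{t}
\end{equation}
with $p-1$ factors in the product. In particular $s_\alpha\le T$.

Let $c_0,\dots,c_i$ be the absolute values of the singlet parts of the mixed
rows, evaluated on these charges. We expand any of the minors defining $d$
along its singlet columns. The result is $\sum_m c_m\mu_m$, where $\mu_m$ is,
up to a sign, a determinant made of the doublet rows and $i$ edges. It is an
integer with $|\mu_m|\le2^{n-2-i}$. Since $d=1$, the $c_m$ have no common
divisor, and it remains to show that
\begin{equation}
C\equiv c_0+\dots+c_i\le2^{i-1}(2T+1)\,.
\label{C}
\end{equation}
For $i\ge3$ this follows from $C\le2(i+1)T\le2^iT$.

If $p=1$, the charges are $1,3,\dots,T$. Some $c_m$ is odd, so it is a single
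charge and is at most $T$. Some $c_m$ is prime to 3, so it contains the charge
1 and is at most $T+1$. If these are the same $c_m$, it equals 1. In both
cases $C\le2iT+1$, which gives Eq.~(\ref{C}).

If $p\ge2$, let $S=t_1$ and $S'$ be the two largest singlet charges. Either
$S'=S/3$ or $S'=t_2$, so that
\begin{equation}
2S+S'\le\frac73|t|\le\frac{7\sqrt{58}}{27}\,T<2T\,.
\label{SS}
\end{equation}
The $c_m$ are distinct. Otherwise the sum or difference of two mixed rows
would split into a valid doublet relation and a valid singlet relation,
contrary to the choice of the basis. Hence at most one $c_m$ equals $2S$, and
the others are at most $S+S'$. For $i=2$ this gives $C\le4S+2S'<4T$.

We are left with $i=1$ and $p\ge2$. Suppose first that a mixed row has a
single singlet. The pair $\{c_0,c_1\}=\{S,2S\}$ is excluded because $S>1$, and
every other possibility gives $C\le2S+S'<2T$.

Otherwise the odd row is a singlet row. One of $c_0,c_1$ is odd, and it
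combines two charges of opposite parity, which lie in different chains.
Therefore
\begin{equation}
C\le2t_1+(t_1+t_2)\le\sqrt{10}\,|t|\,.
\end{equation}
For $p\ge3$, Eq.~(\ref{t}) gives
$C^2\le10\cdot\frac59\cdot\frac{58}{81}T^2=\frac{2900}{729}T^2<4T^2$.
For $p=2$ and the pattern $(1,1,1)$, two of the singlets share a chain, so
$\ell\le25/9$ and $C^2\le\frac{250}{81}T^2<4T^2$.

For $p=2$ and the pattern $(2,1)$, the minors show that one chain consists of
powers of 3 not exceeding $T/3$. The other consists of twice powers of 3, not
exceeding $2T/3$. One of $c_0,c_1$ is prime to 3 and so contains the charge 1
or 2. If it is odd, then $C\le(2T/3+1)+4T/3$. If it is even, the other one is
odd and $C\le(2T/3+2)+T$. Since $T\ge3$ here, both are at most $2T+1$. This
completes the proof of Eq.~(\ref{W}).

\section{The axion-photon couplings}

The interaction $\frac14g_{a\gamma\gamma}aF_{\mu\nu}\tilde F^{\mu\nu}$ has the
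coefficient \cite{GdC}
\begin{equation}
g_{a\gamma\gamma}\equiv\frac1M\simeq2.03\times10^{-10}\,(R-R_0)
\left(\frac{m_a}{1\ {\rm eV}}\right){\rm GeV}^{-1}\,.
\label{g}
\end{equation}
Chiral perturbation theory gives $R_0=1.92(4)$ \cite{GdC}, and a recent
lattice calculation gives $R_0=1.77(8)$ \cite{lattice}.

Each charged fermion mass matrix has a nonzero determinant. Some term of that
determinant is a product of three PQ invariant Yukawa couplings, in which each
left-handed and each right-handed field appears once. Let $U$, $D$ and $L$ be
the sums of the three doublet charges in such a term for the up quarks, the
down quarks and the leptons. Whatever the Yukawa texture, the anomalies are
$N=\frac12(U-D)$ and $E=\frac43U-\frac13D-L$, so that
\begin{equation}
R=\frac83-2r\,,\qquad r=\frac{L-D}{U-D}\,.
\end{equation}
Exchanging the up and down assignments sends $r$ to $1-r$. When the
differences $x_a-x_b$ and the $s_\alpha$ are integers with no common divisor,
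the domain wall number is $N_{DW}=|U-D|$.

For $r=m/q$ in lowest terms we define the height
\begin{equation}
H(r)=\max(|m|,\,|q|,\,|m-q|)\,.
\end{equation}
Clearly $1-H\le r\le H$. The differences of $U$, $D$ and $L$ are multiples of
$\gcd\{x_a-x_b\}$ and do not exceed $3(x_{\max}-x_{\min})$. Hence $H\le3W$,
and Eq.~(\ref{W}) gives
\begin{equation}
\frac83-6\Delta\le R\le\frac23+6\Delta\,,\qquad
\Delta=2^{n-3}(2\cdot3^{k-1}+1)\,.
\label{main}
\end{equation}
If the fermion charges are family blind, as in the DFSZ III model of
Ref.~\cite{CGN}, each of $U$, $D$ and $L$ is three times one doublet charge.
Then $H\le W$ and
\begin{equation}
\frac83-2\Delta\le R\le\frac23+2\Delta\,.
\label{blind}
\end{equation}

All four endpoints are reached with the scalars of Eq.~(\ref{ext}). We couple
the leptons to $\phi_n$ and the down quarks to $\phi_1$. If all up quarks
couple to $\phi_2$, then $r=\Delta$. If only the top quark couples to $\phi_2$
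and the other two couple to $\phi_1$, as in the variant axion models
\cite{VIA}, then $r=3\Delta$ and $N_{DW}=1$. The exchange $r\to1-r$ gives the
upper endpoints.

Because $R_0>5/3$, the lower endpoints give the largest couplings, and we list
some of them in Table 1. For nine doublets and one singlet the extreme value
is $R=-3448/3$. With the same fields, the clockwork model in Sec.~III of
Ref.~\cite{Darme} has $R=8/3+2^{n-1}=776/3$.

We now take one singlet, so that $\Delta=3\cdot2^{n-3}$, and ask which values
between the endpoints occur. For the models with $N_{DW}=1$ the complete list is
\begin{equation}
R=\frac83-2r\,,\qquad r\ \mbox{any integer with}\ 1-3\Delta\le r\le3\Delta\,.
\label{dw}
\end{equation}
The integrality of $r$ follows from $|U-D|=1$ and is an instance of a known
quantization rule \cite{quant}. To see that every value occurs, take an
integer $y$ with $1\le y\le\Delta$. At most $n-3$ steps
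$y\to y'=\lceil y/2\rceil$ bring it to 3 or less. We start from $s=1$ and
doublets of charges 0, 1 and either 2 or 3, linked by mixed relations. We then
undo the steps with the doublet relations $y+0=2y'$ or $y+1=2y'$. Any unused
doublet is tied to another one by a bilinear term. We couple the leptons to
the doublet of charge $y$. For $m=0,1,2$, we couple $m$ down quarks and $m+1$
up quarks to the doublet of charge 1, and the other quarks to that of charge
0. Then $N_{DW}=1$ and $r=3y-m$, which covers $1\le r\le3\Delta$. The exchange
$r\to1-r$ gives the rest.

For the family blind models the complete list is
\begin{equation}
R=\frac83-2r\,,\qquad r\ \mbox{any rational number with}\
H(r)\le3\cdot2^{n-3}\,.
\label{farey}
\end{equation}
We have already shown that the condition is necessary. For the converse we
adapt the halving and feedback construction that Zhou, Chen and Bruck
\cite{ZCB} devised for networks of fair coins. With midpoints alone it reaches
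$H\le2^{n-2}$, and the singlet will allow us one trisection.

The case $H=1$ gives the two minimal DFSZ models. For $H\ge2$, the three
charges that couple to fermions must be, in some order,
\begin{equation}
A\,,\qquad B\,,\qquad P=\frac{(H-b)A+bB}{H}\,,
\label{P}
\end{equation}
with an integer $0<b<H$. We build $P$ from $A$ and $B$ with at most $n-2$ new
doublets. Each new charge $Y$ is a midpoint, $2Y=Y'+Y''$, except that one may
be a trisection, $3Y=2Y'+Y''$. For $n=3$ we have $H\le3$, and one operation
suffices.

For $n\ge4$, consider the weighted mean of $A$, $B$ and an auxiliary point $Q$
with weights $(H-b,\,b,\,\Delta-H)$. When the total weight is even, either no
weight or two weights are odd. If two weights $\nu\le\nu'$ are odd, we remove
$\nu$ from each and place $2\nu$ on the midpoint of the two points. The mean
is unchanged, at most three points carry weight, and all weights are even, so
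we can halve them. After $n-4$ halvings the total is 6.

Two more operations now suffice. For the weights $(1,2,3)$ we use a trisection
and then a midpoint, and for $(2,2,2)$ a midpoint and then a trisection. In
every other case one more halving leaves $(2,1,0)$ or $(3,0,0)$, which needs
at most a trisection. The last point $P$ thus obeys
\begin{equation}
\Delta\,P=(H-b)A+bB+(\Delta-H)Q\,.
\end{equation}
Finally we identify $Q$ with $P$. For given $A$ and $B$ the relations then
have a unique solution, in which $P$ is given by Eq.~(\ref{P}).

The midpoints are doublet relations. A trisection with $Y'\ne Y''$ is imposed
by $Y-Y'=s$ and $Y''-Y=2s$. One with $Y'=Y''$ is imposed by bilinear terms. In
that case, or if there is no trisection, we attach the singlet by $B-A=s$.
Unused doublets are treated as before. The rank is $n-1$ and $s\ne0$, which
proves Eq.~(\ref{farey}).

For $n=3$, Eq.~(\ref{farey}) gives the eleven values
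\begin{equation}
R=-\tfrac{10}3,\ -\tfrac43,\ -\tfrac13,\ \tfrac23,\ \tfrac43,\ \tfrac53,\ 2,\
\tfrac83,\ \tfrac{11}3,\ \tfrac{14}3,\ \tfrac{20}3\,.
\end{equation}
The five with $H\le2$ are those found with quartic terms in Ref.~\cite{DK}.
The suppressed example $R=2$ of Ref.~\cite{CGN} is on the list. The enhanced
example $R=-22/3$ has $H=5$ and is not, but a fourth doublet suffices to
realize it.

Equation (\ref{farey}) also fixes the strongest suppression. For
$2/3\le R\le8/3$ the allowed $r$ form the Farey sequence of order $\Delta$,
and the smallest coupling comes from the member nearest to $4/3-R_0/2$. For
$R_0=1.92$ and $n=3,4,5$ this gives $R=2,\ 28/15,\ 23/12$, respectively. For
$R_0=1.77$ and $n=5$ it gives $R=16/9$. With either input, five doublets can
cancel the coupling well within the QCD uncertainty, without family dependent
charges.

We finally consider the narrower class of Ref.~\cite{DK}. There every mixed
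relation in the potential reads $x_a-x_b=2s$, and the difference of two of
them is a doublet relation. Hence $i=0$, and Eq.~(\ref{i0}) gives
$r\le3\cdot2^{n-2}$. For the two cases that were not enumerated in that work
we find the models
\begin{equation}
\begin{array}{c|ccc|cc}
n&\mbox{up}&\mbox{down}&\mbox{leptons}&r&R\\ \hline
8&0,\,2,\,16&4,\,5,\,8&32,\,64,\,64&143&-850/3\\
9&7,\,14,\,64&0,\,28,\,56&96,\,112,\,128&252&-1504/3
\end{array}
\end{equation}
where the entries are the charges of the doublets assigned to the fermions. In
the orders $0,64,32,16,8,4,2,5$ and $0,128,64,96,112,56,28,14,7$, every charge
after the first two is the midpoint of two earlier ones. Adding $2s=2-0$ and
$2s=64-56$, respectively, we get the required rank and $N_{DW}=1$. The largest
$r$ for nine doublets in this class therefore lies between 252 and
384.\footnote{The most extreme nine-doublet value that we recall from
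Ref.~\cite{DK} is $R=-1216/3$, or $r=204$. We quote it from memory, and none
of our derivations depends on it.}

\section{Conclusions}

We have found the exact extreme values of $E/N$ in renormalizable DFSZ-type
models with $n\ge3$ doublets and $k\ge1$ singlets. The clockwork rates of 2
per doublet and 3 per singlet cannot be exceeded by any potential, however the
two kinds of fields are interconnected. Family dependent charges gain exactly
one further factor of 3 in $8/3-E/N$, and the maximum is reached with domain
wall number one. An axion with a larger $|g_{a\gamma\gamma}|/m_a$ than
Eq.~(\ref{main}) allows would exclude all such models with the given $n$ and
$k$. For one singlet we have also listed every value of $E/N$ in the family
blind models and in the models with $N_{DW}=1$.

We have not determined all the intermediate values in the other cases, nor the
exact maximum under the additional restrictions of Ref.~\cite{DK}. Our bounds
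assume that there are no new charged fermions and that the renormalizable
potential alone removes the unwanted symmetries. Stellar cooling and flavor
constraints on individual models depend on the vacuum expectation values and
need a separate study.

\begin{table}[ht]
\caption{The largest axion-photon couplings with $n$ doublets and $k$
singlets. Here $\hat M=(m_a/10^{-5}\,{\rm eV})(|M|/10^{14}\,{\rm GeV})$ and
$R_0=1.92$. The original DFSZ model has $\hat M=6.6$.}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc|cc|cc}
\hline\hline
&&&\multicolumn{2}{c|}{Family blind}&\multicolumn{2}{c}{General}\\
$n$&$k$&$\Delta$&$R$&$\hat M$&$R$&$\hat M$\\ \hline
3&1&3&$-10/3$&0.94&$-46/3$&0.29\\
4&1&6&$-28/3$&0.44&$-100/3$&0.14\\
3&2&7&$-34/3$&0.37&$-118/3$&0.12\\
6&1&24&$-136/3$&0.10&$-424/3$&0.034\\
9&1&192&$-1144/3$&0.013&$-3448/3$&0.0043\\
9&3&1216&$-7288/3$&0.0020&$-21880/3$&0.00068\\
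\hline\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
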